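\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{Ramsey thresholds for cliques in randomly perturbed graphs of any density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many random edges have to be added to an arbitrary $n$-vertex graph of density $d$ so that every colouring of the edges contains a monochromatic clique of prescribed size. The result holds for every $d\in(0,1)$, any number of colours and all clique sizes, and it solves a problem of Das and Treglown. The threshold is either zero or a power of $n$, with an exponent given by a finite colouring problem. We evaluate the exponent in several new cases.
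\end{abstract}

\maketitle

\section{Introduction}

Ramsey properties of cliques are a basic test case both for dense graphs and for random graphs. Given $q\ge2$ and integers $t_1,\dots,t_q\ge3$, put $\bt=(t_1,\dots,t_q)$. A graph is \emph{$\bt$-Ramsey} if every colouring of its edges with colours $1,\dots,q$ contains, for some $c$, a copy of $K_{t_c}$ in colour $c$. The \emph{Ramsey number} $R(\bt)$ is the order of the smallest complete graph with this property. By Tur\'an's theorem, every large graph of fixed density above $1-1/(R(\bt)-1)$ is $\bt$-Ramsey, and this bound is optimal.

In the binomial random graph $G(n,p)$ only the two largest cliques matter. For integers $a\ge b\ge2$ let
\[
\mu(a,b)=\frac{\binom a2}{a-2+\theta_b}\,,\qquad\text{where }\theta_2=1\text{ and }\theta_b=\frac2{b+1}\text{ for }b\ge3\,.
\]
If $a\ge b\ge3$ are the two largest entries of $\bt$, then $n^{-1/\mu(a,b)}$ is the threshold for $G(n,p)$ to be $\bt$-Ramsey~\cite{RR93,RR95,MSSS,MNS}.

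The two settings are joined by the model of \emph{randomly perturbed graphs} of Bohman, Frieze and Martin~\cite{BFM}, in which $G(n,p)$ is added to a deterministic graph on the same vertex set. Krivelevich, Sudakov and Tetali~\cite{KST} began the study of its Ramsey properties, and Das and Treglown~\cite{DT} asked how they depend on the density of the deterministic graph. Following~\cite{DT}, we call $\hat p_d(n)$ the \emph{perturbed threshold} for $\bt$ at density $d\in(0,1)$ if the following two statements hold. If $p=\omega(\hat p_d)$, then for every sequence of $n$-vertex graphs $G_n$ with at least $d\binom n2$ edges, $G_n\cup G(n,p)$ is asymptotically almost surely (a.a.s.) $\bt$-Ramsey. If $p=o(\hat p_d)$, then for some such sequence it is a.a.s.\ not $\bt$-Ramsey. We put $\hat p_d=0$ if no random edges are needed for large $n$. Throughout, $k\ge2$ is the integer with
\[
1-\tfrac1{k-1}<d\le1-\tfrac1k\,.
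\]

For two colours and $\bt=(s,t)$ with $s\le t$, the threshold is known when $s\ge2k+1$~\cite{DT,HM}. Das and Treglown~\cite[Section~4]{DT} left as an open problem the higher densities $d>1-\frac2{s-1}$. We solve this problem, and we do so for any number of colours. An answer for all densities determines $R(\bt)$, so one cannot expect a closed formula. Ours is a maximum over finitely many explicit coloured graphs, which we now describe.

Let $\br=(r_1,\dots,r_q)$ be a vector of positive integers. A colour $c$ is \emph{active} in $\br$ if $r_c\ge2$. We put $\nu(\br)=\mu(a,b)$, where $a-1\ge b-1$ are the two largest entries of $\br$. An \emph{$\br$-cell} is the vertex-disjoint union of a copy of $K_{r_c}$ in colour $c$ for each $c$, and one further vertex, called its \emph{root}. If $r_c=b$ and all other entries equal $1$, we speak of a \emph{$(c;b)$-cell}.

\begin{definition}[Gadgets]\label{def:gadget}
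A \emph{gadget} is a coloured graph of one of five types, made of vertex-disjoint cells. The first type is
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} a single $\br$-cell with at least two active colours. Its \emph{value} is $\nu(\br)$.
\end{enumerate}
Each of the other types has a colour $c$ and an integer $w\ge2$ as parameters. It consists of a $(c;w-1)$-cell, called the \emph{main cell}, together with
\begin{enumerate}[label=(G\arabic*),start=2]
\item\label{G2} nothing else, and then we put $m=0$; or
\item\label{G3} one $\br$-cell such that some colour other than $c$ is active and $\nu(\br)\le w/2$, and then $m=\nu(\br)$; or
\item\label{G4} two $(c;b)$-cells, $1\le b<w$, whose roots are joined by an edge of a colour other than $c$, and then $m=(b+1)/2$; or
\item\label{G5} $w$ many $(c;b)$-cells, $1\le b<w$, whose roots form a clique of colour $c$, and then $m=(b+1)/2$.
\end{enumerate}
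These additional cells are \emph{special}, and the \emph{value} of the gadget is $\frac{w-1}2+\frac mw$, which is at most $\frac w2$.
\end{definition}

\begin{definition}[Patterns]
A \emph{$k$-pattern} consists of $k$ vertex-disjoint gadgets and all edges between different gadgets, coloured so that any two cells from different gadgets are joined in a single colour. Its \emph{value} is the smallest value of its gadgets. It is \emph{$\bt$-free} if it contains no $K_{t_c}$ of colour $c$ for any $c$. We write $\rho_k(\bt)$ for the largest value of a $\bt$-free $k$-pattern.
\end{definition}

Only finitely many $k$-patterns are $\bt$-free. If $k<R(\bt)$ there is at least one, because the gadget~\ref{G2} with $w=2$ has no edges. So in this case $\rho_k(\bt)$ is a well-defined rational number, and it is at least $\frac12$.

\begin{theorem}[All cliques and all densities]\label{thm:main}
For all $q\ge2$, $t_1,\dots,t_q\ge3$ and $d\in(0,1)$, the perturbed threshold for $\bt$ is
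\[
\hat p_d(n)=\begin{cases}
n^{-1/\rho_k(\bt)}&\text{if }k<R(\bt)\,,\\
0&\text{if }k\ge R(\bt)\,.
\end{cases}
\]
\end{theorem}

In particular, no logarithmic factor occurs at any density. The proof also shows that two scales suffice for an optimal colouring: the whole vertex set, and the vertices covered by the copies of a single clique $K_w$ in $G(n,p)$.

We give two explicit consequences. The first concerns two colours and $k+2\le s\le2k$. Call an integer $u\ge1$ \emph{feasible} for $(k,s,t)$ if there are a graph $F$ on $[k]$ and a partition $[k]=A\cup B$ (with possibly empty parts) such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F[A]$ is triangle-free and $B$ is independent;
\item\label{F2} the neighbourhood of each vertex of $B$ is empty if $t$ is odd, and induces a bipartite graph if $t$ is even;
\item\label{F3} every independent set $I$ satisfies $(u-1)|I\cap A|+|I\cap B|<s-k$.
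\end{enumerate}
Here $u=1$ is always feasible. Moreover $s\le2k$ forces $A\ne\emptyset$, and hence $u\le s-k$.

\begin{theorem}[Two cliques]\label{thm:two}
Let $k\ge3$, $k+2\le s\le2k$ and $t>2s$, and let $u$ be the largest feasible integer. Then
\[
\rho_k(s,t)=\frac{t-1}2+\frac{\mu(\lceil t/2\rceil,u+1)}t\,.
\]
\end{theorem}

For example, if $s=k+2\ge6$, then $u=1$ and the threshold is $n^{-2t/(t(t-1)+\lceil t/2\rceil)}$. The second consequence is the full evolution of the threshold in the smallest case with three colours.

\begin{theorem}[Three triangles]\label{thm:triangles}
The perturbed threshold for $\bt=(3,3,3)$ is
\[
\hat p_d(n)=\begin{cases}
n^{-1/2}&\text{if }d\in(0,\frac12]\,,\\
n^{-3/4}&\text{if }d\in(\frac12,\frac34]\,,\\
n^{-1}&\text{if }d\in(\frac34,\frac78]\,,\\
n^{-2}&\text{if }d\in(\frac78,\frac{15}{16}]\,,\\
0&\text{if }d\in(\frac{15}{16},1)\,.
\end{cases}
\]
\end{theorem}

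\subsection{Related work}

Let $\bt=(s,t)$ with $s\le t$. Krivelevich, Sudakov and Tetali~\cite{KST} found the threshold $n^{-2/(t-1)}$ for $s=3$ and $k=2$. For $s\ge2k+1$ the threshold is $n^{-1/\mu(t,\lceil s/k\rceil)}$. This is due to Das and Treglown~\cite{DT}, in some cases up to a factor $n^{o(1)}$ that was removed by Heath and McGinnis~\cite{HM}. For $k+2\le s\le2k$ it is shown in~\cite{DT} that
\begin{equation}\label{eq:DT}
n^{-2t/(t(t-1)+\lceil t/a\rceil)}\le\hat p_d(n)\le n^{-2/t}\,,
\end{equation}
where $a$ is the least integer with $R(a+1,s-k)>k$. Powierski~\cite{Pow} proved that the upper bound is attained for $s=t=4$ and $k=2$. In the example after Theorem~\ref{thm:two} we have $a=k$, so there neither bound is attained. Das and Treglown also settled $\bt=(3,3)$ at all densities. For $q\ge3$ equal cliques they observed that the threshold is that of $G(n,p)$ as long as $q-2$ colours suffice for the deterministic graph. For colourings of vertices the problem was solved by Das, Morris and Treglown~\cite{DMT} and by Calbet, Falgas-Ravry and Hyde~\cite{CFH}, whose answers are also finite optimisation problems.

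Our starting point is the strategy that B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} developed for the square of a Hamilton cycle. They select at random a family of disjoint copies of a small graph in $G(n,p)$, so that the family is well distributed with respect to the deterministic graph. They then treat the copies as vertices, expose new random edges between them, and take the remaining edges from common neighbourhoods in the deterministic graph. We apply this strategy to a family of cliques of sublinear size.

Several other ingredients have predecessors. Exponents of the form $\frac{w-1}2+\frac mw$ occur in Kreuter's theorem on vertex colourings~\cite{Kre} and in~\eqref{eq:DT}. Our colourings build on those in~\cite{DT,Pow}, where a set of vertices meeting all large cliques is treated separately. Lemma~\ref{lem:sparse} is proved by counting growth sequences, in the spirit of~\cite{RR93,Kre,MSSS}. Lemma~\ref{lem:popular} is a variant of the robust Ramsey theorems in~\cite{DT}, and its proof uses containers as in~\cite{NS,GNPSST}.

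\subsection*{Organisation}
Section~\ref{sec:tools} lists the known results we need. In Section~\ref{sec:overview} we reduce Theorem~\ref{thm:main} to two theorems and state two auxiliary lemmas. The theorems are proved in Sections~\ref{sec:colouring} and~\ref{sec:pattern}, and the lemmas in Section~\ref{sec:aux}. Theorems~\ref{thm:two} and~\ref{thm:triangles} are derived in Section~\ref{sec:explicit}, and Section~\ref{sec:concluding} contains open questions. One routine deduction is given in Appendix~\ref{app}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Unless called proper, a colouring is a colouring of edges with colours from $[q]$. A \emph{$c$-clique} is a non-empty clique all of whose edges have colour $c$, so a single vertex is a $c$-clique for every $c$. We use without comment that $\mu(a,2)=\frac a2\le\mu(a,b)\le\frac{a+1}2$, that $\mu(a,a)=\frac{a+1}2$ for $a\ge3$, and that $\mu$ is non-decreasing in both variables. We always assume that $n$ is large.

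\section{Tools}\label{sec:tools}

Besides the inequalities of Markov, Chebyshev and Hoeffding, we use Harris' inequality: under a product measure, an increasing and a decreasing event are negatively correlated (see~\cite{JLR}).

\subsection{Cliques in random graphs}
Given $n$ and $p$, put $\lambda_j=n^jp^{\binom j2}$.

\begin{lemma}\label{lem:cliques}
Let $a\ge2$ and $\Phi=\min_{2\le j\le a}\lambda_j$. The following holds in $G(n,p)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{pairs} For $1\le j\le a$, the expected number of ordered pairs of copies of $K_a$ with exactly $j$ common vertices is at most $\lambda_a^2/\lambda_j$. In particular, the number of copies has variance at most $a\lambda_a^2/\Phi$.
\item\label{janson} Given a family of at least $\xi n^a$ sets of size $a$, the probability that fewer than $\xi\lambda_a/2$ of them span cliques is at most $\exp(-\xi^2\Phi/(8a))$.
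\end{enumerate}
\end{lemma}

Part~\ref{pairs} holds since there are at most $n^{2a-j}$ such pairs of sets, and then~\ref{janson} is Janson's inequality~\cite[Theorem~2.14]{JLR}.

\begin{theorem}[R\"odl and Ruci\'nski~\cite{RR93}; Marciniszyn, Skokan, Sp\"ohel and Steger~\cite{MSSS}]\label{thm:zero}
If $a\ge b\ge3$ and $p=o(n^{-1/\mu(a,b)})$, then a.a.s.\ $G(n,p)$ has a colouring with two colours in which there is no $K_a$ of the first colour and no $K_b$ of the second.
\end{theorem}

\subsection{Supersaturation and containers}

\begin{theorem}[Erd\H os and Simonovits~\cite{ES}]\label{thm:super}
For every $k$-partite graph $H$ and every $d>1-\frac1{k-1}$ there is $\delta>0$ such that every large $n$-vertex graph with at least $d\binom n2$ edges contains at least $2\delta n^{v(H)}$ labelled copies of $H$.
\end{theorem}

The next lemma is a special case of the container theorem~\cite{BMS,ST}; see Appendix~\ref{app}.

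\begin{lemma}\label{lem:containers}
For all $b\ge3$ and $\xi>0$ there is $C_0$ such that the following holds for large $n$. For every family $\cB$ of $b$-subsets of $[n]$ there are a collection $\cT$ of graphs on $[n]$, each with at most $C_0n^{2-\theta_b}$ edges, and graphs $D(T)$ for $T\in\cT$, such that
\begin{enumerate}[label=\upshape(\roman*)]
\item fewer than $\xi n^b$ members of $\cB$ span cliques in $D(T)$;
\item if no member of $\cB$ spans a clique in a graph $I$ on $[n]$, then $T\subseteq I\subseteq D(T)$ for some $T\in\cT$.
\end{enumerate}
\end{lemma}

\section{Proof overview}\label{sec:overview}

\subsection{Strategy}
Suppose that the deterministic graph is complete $k$-partite and that $p=n^{-1/\rho}$. Write $\rho=\frac{w-1}2+\frac mw$ with $0\le m<\frac w2$. Then $G(n,p)$ has about $N=n^{m/\rho}=o(n)$ copies of $K_w$, and $p^m=1/N$. One way to colour the random edges in a part is to use two colours everywhere, which corresponds to~\ref{G1}. The other way is to use one colour almost everywhere and to treat the vertices in copies of $K_w$ separately. These vertices span further random edges, which behave like $G(N,p)$. So the cliques forced among them are governed by $m$ instead of $\rho$. The special cells record these cliques, and the edges between roots record what happens inside the copies of $K_w$.

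\subsection{Lower bounds}
We say that a gadget $Q$ \emph{dominates} a graph $\Gamma$ if there are a colouring of $\Gamma$ and a map $\pi$ from $V(\Gamma)$ to the set of cells of $Q$ with the following property. For every colour $c$ and every $c$-clique $K$ of $\Gamma$, the gadget $Q$ has a $c$-clique with $|K|$ vertices that lies in the union of the cells $\pi(v)$, $v\in K$.

\begin{theorem}[Colouring Theorem]\label{thm:colouring}
If $Q$ is a gadget of value $\rho$ and $p=o(n^{-1/\rho})$, then a.a.s.\ $Q$ dominates $G(n,p)$.
\end{theorem}

The maps $\pi$ will come from proper vertex colourings of the graph $U$ in the next lemma.

\begin{lemma}[Sparse Union Lemma]\label{lem:sparse}
Let $2\le\ell\le w$, $\rho=\frac{w-1}2+\frac\ell{2w}$ and $p=o(n^{-1/\rho})$. Let $W$ be the set of vertices of $\Gamma=G(n,p)$ that lie in a copy of $K_w$, and let $U$ be the union of all copies of $K_\ell$ in $\Gamma[W]$. Then a.a.s.\ every non-empty subgraph of $U$ has average degree less than $w$.
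\end{lemma}

\subsection{Upper bounds}
A coloured graph \emph{realises} a pattern if it receives a colour-preserving homomorphism from the pattern. Such a map is injective on every clique.

\begin{theorem}[Pattern Theorem]\label{thm:pattern}
Let $\rho\ge\frac12$ and $p=\omega(n^{-1/\rho})$. Let $G$ be an $n$-vertex graph with at least $d\binom n2$ edges, where $d>1-\frac1{k-1}$ is fixed. Then a.a.s.\ every colouring of $G\cup G(n,p)$ realises a $k$-pattern of value greater than $\rho$.
\end{theorem}

We build the pattern one clique at a time. Each new clique must lie in a positive proportion of certain monochromatic common neighbourhoods, and these depend on the colouring. This leads to the following definition.

\begin{definition}
A graph $\Gamma$ is \emph{$(\br,\eps,\xi)$-robust} if for every colouring of $\Gamma$, every $M\ge1$ and all (not necessarily distinct) sets $S_1,\dots,S_M$ of at least $\eps v(\Gamma)$ vertices, there are a colour $c$ and a $c$-clique on $r_c+1$ vertices that is contained in $S_i$ for at least $\xi M$ indices $i$.
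\end{definition}

\begin{lemma}[Popular Clique Lemma]\label{lem:popular}
For every $\br$ and $0<\eps\le1$ there are $\xi,C>0$ such that $G(n,p)$ is a.a.s.\ $(\br,\eps,\xi)$-robust whenever $p\ge Cn^{-1/\nu(\br)}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
If $k\ge R(\bt)$, then by Tur\'an's theorem the deterministic graph contains $K_k$ and is $\bt$-Ramsey. So let $k<R(\bt)$ and $\rho=\rho_k(\bt)$.

Let $p=\omega(n^{-1/\rho})$. By Theorem~\ref{thm:pattern}, a.a.s.\ every colouring realises a $k$-pattern of value greater than $\rho$. This pattern is not $\bt$-free, so the colouring contains a $K_{t_c}$ of colour $c$ for some $c$.

Now let $p=o(n^{-1/\rho})$. Take a $\bt$-free pattern of value $\rho$, with gadgets $Q_1,\dots,Q_k$. Let $G$ be the balanced complete $k$-partite graph with parts $V_1,\dots,V_k$, which has at least $d\binom n2$ edges. By Theorem~\ref{thm:colouring}, a.a.s.\ each $Q_i$ dominates $G(n,p)[V_i]$. This gives colourings inside the parts and a map $\pi$ on all vertices. We give an edge $xy$ of $G$ the colour in which $\pi(x)$ and $\pi(y)$ are joined. For any $c$-clique $K$, replace each non-empty set $K\cap V_i$ by the $c$-clique of $Q_i$ provided by domination. The result is a $c$-clique of the pattern with $|K|$ vertices. Hence $|K|<t_c$, and $G\cup G(n,p)$ is not $\bt$-Ramsey.\qed

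\section{Proof of Theorem~\ref{thm:colouring}}\label{sec:colouring}

Let $\Gamma=G(n,p)$. In checking domination we may ignore cliques with one vertex. For~\ref{G1} we apply Theorem~\ref{thm:zero} to two colours with largest entries in $\br$. For~\ref{G2} we note that $\lambda_w=o(1)$, so a.a.s.\ $\Gamma$ is $K_w$-free and we can use colour $c$ on all edges. In the remaining cases we only specify which vertices go to special cells and which edges receive particular colours. All other vertices go to the main cell, and all other edges receive colour $c$.

\medskip\noindent\textbf{Special cells with at most one active colour.}
Here $\ell=2m$ is an integer with $2\le\ell\le w$, and Lemma~\ref{lem:sparse} applies. So a.a.s.\ $U$ is $(w-1)$-degenerate and has a proper vertex colouring with classes $X_1,\dots,X_w$, which partition $W$. Every clique of $\Gamma[W]$ with at least $\ell$ vertices is contained in $U$. Therefore
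\begin{equation}\label{eq:rainbow}
\text{a clique of $\Gamma[W]$ with at least $\ell$ vertices meets each $X_i$ at most once.}
\end{equation}
In particular, every copy of $K_w$ has an edge between $X_1$ and $X_2$.

For~\ref{G3}, let $c'\ne c$ be the active colour, so that $\ell=r_{c'}+1\ge3$. Map $X_1$ to the special cell, and use colour $c'$ inside $X_1$ and between $X_1$ and $X_2$. A $c'$-clique lies in $X_1\cup X_2$ and has at most one vertex in $X_2$. So it meets $X_1$, and by~\eqref{eq:rainbow} it has at most $\ell-1=r_{c'}$ vertices. A $c$-clique has a vertex outside $X_1$ and at most $w-1$ vertices.

For~\ref{G4}, let $c'$ be the colour of the edge between the roots. Map $X_1$ and $X_2$ to the two special cells, and use colour $c'$ between them. Every $c'$-clique is an edge between $X_1$ and $X_2$. A $c$-clique has at most $w-1$ vertices. If none of them goes to the main cell, then it lies inside $X_1$ or inside $X_2$, and by~\eqref{eq:rainbow} it has at most $\ell-1=b$ vertices.

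For~\ref{G5}, map $X_1,\dots,X_w$ to the $w$ special cells. A clique with a vertex outside $W$ has at most $w-1$ vertices. A clique inside $W$ with at most $b$ vertices fits into any special cell. By~\eqref{eq:rainbow}, the vertices of a larger clique inside $W$ go to distinct cells, and we use the roots of these cells.

\medskip\noindent\textbf{A special cell with at least two active colours.}
Now $Q$ is of type~\ref{G3} and $w\ge2m\ge4$. Let $c_1,c_2$ be two colours with largest entries in $\br$, and let $c'$ be one of them that differs from $c$. Let $\cK$ be the set of copies of $K_w$ in $\Gamma$, let $U$ be their union, and put $N=\lceil n^{m/\rho}\rceil$. Since $\lambda_w=o(N)$, a.a.s.\ $|\cK|\le N$. Since $\rho\le w/2$, Lemma~\ref{lem:sparse} with $\ell=w$ shows that a.a.s.\ all non-empty subgraphs of $U$ have average degree less than $w$.

We condition on an outcome of $\cK$ with these two properties. Fix a class $X$ of a proper vertex colouring of $U$ with $w$ colours. Each $K\in\cK$ has exactly one vertex $x_K$ in $X$, and $|X|\le N$. The pairs outside $U$ now follow the product measure conditioned on the decreasing event that they create no further $K_w$, and $X$ spans no edge of $U$. By Harris' inequality, $\Gamma[X]$ is $(r_{c_1}+1,r_{c_2}+1)$-Ramsey with at most the probability that $G(N,p)$ is. As $p=o(N^{-1/m})$, this probability is $o(1)$ by Theorem~\ref{thm:zero}. So a.a.s.\ we can colour $\Gamma[X]$ with $c_1$ and $c_2$ such that each $c_i$-clique has at most $r_{c_i}$ vertices. We map $X$ to the special cell.

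Next we find distinct vertices $y_K\in V(K)\setminus X$ for $K\in\cK$. Take $z\ge1$ members of $\cK$ and let $F$ be their union. A $(w-1)$-degenerate graph on $x\ge w$ vertices has at most $x-w+1$ copies of $K_w$, since in a degeneracy order a copy is determined by its last vertex. Applied to closed neighbourhoods, this shows that a vertex $v$ of $F$ lies in at most $\deg_F(v)-w+2$ of the $z$ copies. Summing over $v$ gives
\[
wz\le2e(F)-(w-2)v(F)<2v(F)\,.
\]
Hence $v(F)>2z$. At most $z$ vertices of $F$ are in $X$, so Hall's theorem provides the vertices $y_K$.

We give colour $c'$ to all edges $x_Ky_K$. It remains to check monochromatic cliques with a vertex outside $X$. Such a vertex has at most one edge whose colour is not $c$. So a clique of a colour other than $c$ is a single edge $x_Ky_K$, which is allowed because $r_{c'}\ge2$. A $c$-clique has at most $w-1$ vertices, because every copy of $K_w$ has an edge of colour $c'$.\qed

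\section{Proof of Theorem~\ref{thm:pattern}}\label{sec:pattern}

Put $w=\lfloor2\rho\rfloor+1$ and $m=w\rho-\binom w2$. Then $w\ge2$, $\rho=\frac{w-1}2+\frac mw$ and $0\le m<\rho<\frac w2$. Write $p=\gamma n^{-1/\rho}$, where $\gamma\to\infty$ and, by monotonicity, $\gamma\le\log n$. Let $N=\lceil\sqrt\gamma\,n^{m/\rho}\rceil$, which tends to infinity.

Let $H$ be the complete $k$-partite graph with parts of size $w+1$, let $\delta$ be given by Theorem~\ref{thm:super}, and put $\eps_1=\delta q^{-k^2(w+1)^2}$. Note that
\begin{equation}\label{eq:entries}
\nu(\br)\le\rho\quad\text{implies that all entries of $\br$ are at most $w-2$.}
\end{equation}
Given $\eps_i$, we can therefore choose $0<\xi_i\le1$ that works in Lemma~\ref{lem:popular} for $\eps_i/2$ and all $\br$ with $\nu(\br)\le\rho$. We then put $\eps_{i+1}=(\eps_i/2)^2\xi_i^{qw(w+1)}$. We expose a subgraph of $G(n,p)$ in two independent rounds $\Gamma_1,\Gamma_2\sim G(n,p/2)$.

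\medskip\noindent\textbf{A random family of cliques.}
The function $j\mapsto j-\binom j2/\rho$ is concave, with value $1$ at $j=1$ and value $m/\rho<1$ at $j=w$. So in $\Gamma_1$ we have $\lambda_w=\omega(N)$ and $\lambda_j=\omega(\lambda_w)$ for $1\le j<w$. By Lemma~\ref{lem:cliques}\ref{pairs}, a.a.s.\ $\Gamma_1$ has $\Theta(\lambda_w)$ copies of $K_w$, of which only $o(\lambda_w)$ meet another copy. Hence a.a.s.\ it has $N$ vertex-disjoint copies, and we condition on this last event.

Choose a sequence of $N$ vertex-disjoint ordered copies $(x_{j,1},\dots,x_{j,w})$, $j\in[N]$, uniformly at random. By symmetry, $(x_{j,\alpha})$ is a uniformly random array of $Nw$ distinct vertices. Put $X_0=V(G)$ and $X_\alpha=\{x_{j,\alpha}:j\in[N]\}$ for $\alpha\in[w]$. Let $\Omega=V(G)\times[N]$. For $z=(v,j)\in\Omega$ write $z^0=v$ and $z^\alpha=x_{j,\alpha}$. If $z$ is uniform in $\Omega$, then $z^\alpha$ is uniform in $X_\alpha$.

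Call $(z_1,\dots,z_k)\in\Omega^k$ \emph{joined} if $z_i^\alpha z_j^\beta\in E(G)$ for all $i\ne j$ and $0\le\alpha,\beta\le w$. Let $Z$ be the proportion of joined tuples, and let $\sigma\ge2\delta$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. For $2k$ independent uniform elements of $\Omega$ and the random array, the associated $2k(w+1)$ vertices are within total variation distance $O(1/N)$ of independent uniform vertices. Thus $\EE[Z]=\sigma+o(1)$ and $\EE[Z^2]=\sigma^2+o(1)$, and a.a.s.\ $Z\ge\delta$.

\medskip\noindent\textbf{Random edges between the cliques.}
Put $m_0=\rho$ and $m_\alpha=m$ for $\alpha\in[w]$. If $\nu(\br)\le m_\alpha$, then $|X_\alpha|^{-1/\nu(\br)}\le n^{-1/\rho}=o(p)$. As $\Gamma_2$ is independent of the sets $X_\alpha$, Lemma~\ref{lem:popular} shows that a.a.s.
\begin{equation}\label{eq:robust}
\Gamma_2[X_\alpha]\text{ is $(\br,\eps_i/2,\xi_i)$-robust whenever $i\in[k]$, $0\le\alpha\le w$ and $\nu(\br)\le m_\alpha$.}
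\end{equation}
From now on we assume $Z\ge\delta$ and~\eqref{eq:robust}, and we fix any colouring of $G\cup\Gamma_1\cup\Gamma_2$.

\medskip\noindent\textbf{Growing the cells.}
By the pigeonhole principle there are colours $\chi(i\alpha,j\beta)$ such that, for at least $\eps_1|\Omega|^k$ joined tuples, each edge $z_i^\alpha z_j^\beta$ with $i\ne j$ has colour $\chi(i\alpha,j\beta)$. We construct sets $Y_{i,\alpha}\subseteq X_\alpha$, for $i\in[k]$ and $0\le\alpha\le w$, such that
\begin{equation}\label{eq:hom}
xy\text{ is an edge of $G$ of colour }\chi(i\alpha,j\beta)\quad\text{whenever }i\ne j,\ x\in Y_{i,\alpha},\ y\in Y_{j,\beta}\,.
\end{equation}
The sets $Y_{i,\alpha}$ are chosen in stage $i$. At the start of this stage, call $(z_i,\dots,z_k)$ \emph{admissible} if~\eqref{eq:hom} holds for the sets chosen so far together with $Y_{j,\beta}=\{z_j^\beta\}$ for $j\ge i$. We maintain that the proportion of admissible tuples in $\Omega^{k-i+1}$ is at least $\eps_i$. This is true for $i=1$. For $i=k+1$ it says that the empty tuple is admissible, which is~\eqref{eq:hom}.

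In stage $i$, let $\cZ$ be the set of $\bz\in\Omega^{k-i}$ such that $(z,\bz)$ is admissible for at least $\eps_i|\Omega|/2$ choices of $z$. Then $|\cZ|\ge\eps_i|\Omega|^{k-i}/2$. For $\bz\in\cZ$ put
\[
S_\alpha(\bz)=\{z^\alpha:(z,\bz)\text{ is admissible}\}\,,
\]
so that $|S_\alpha(\bz)|\ge\eps_i|X_\alpha|/2$. Condition~\eqref{eq:hom} concerns only pairs of vertices with different first indices. Hence $\bz$ will be admissible in the next stage provided that $Y_{i,\alpha}\subseteq S_\alpha(\bz)$ for all $\alpha$.

By averaging we can fix $z_i\in\Omega$ such that $(z_i,\bz)$ is admissible for at least an $\eps_i/2$ proportion of $\bz\in\cZ$. Delete all other tuples from $\cZ$. For each $\alpha$ in turn, start with $Y_{i,\alpha}=\{z_i^\alpha\}$ and $\br^\alpha=(1,\dots,1)$, and repeat the following step as long as $\nu(\br^\alpha)\le m_\alpha$. By~\eqref{eq:robust} there are a colour $c$ and a $c$-clique $K$ on $r^\alpha_c+1$ vertices that lies in $S_\alpha(\bz)$ for at least a $\xi_i$ proportion of $\bz\in\cZ$. Add $K$ to $Y_{i,\alpha}$, increase $r_c^\alpha$ by one, and delete from $\cZ$ all $\bz$ with $K\not\subseteq S_\alpha(\bz)$.

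By~\eqref{eq:entries} no entry of $\br^\alpha$ ever exceeds $w-1$. So the stage has at most $qw(w+1)$ steps, and at its end $|\cZ|\ge\eps_{i+1}|\Omega|^{k-i}$, as required.

\medskip\noindent\textbf{Identifying the gadgets.}
Fix $i$, and consider the vectors $\br^\alpha$ at the end of stage $i$. We have $\nu(\br^0)>\rho$ and $\nu(\br^\alpha)>m$ for $\alpha\in[w]$. An $\br^\alpha$-cell, and any cell with smaller entries, has a colour-preserving homomorphism into $Y_{i,\alpha}$ that sends the root to $z_i^\alpha$. Moreover $z_i^1,\dots,z_i^w$ span a clique in $\Gamma_1$.

If some $\br^\alpha$ has at least two active colours and $\nu(\br^\alpha)>\rho$, we take the corresponding gadget~\ref{G1}. Suppose not. As all entries are at most $w-1$, we then have $\nu(\br^\alpha)\le w/2$ for all $\alpha$. Also $\br^0$ has at most one active colour and $\nu(\br^0)>\frac{w-1}2$, so it describes a $(c;w-1)$-cell for some $c$. This is our main cell. If some $\br^\alpha$ with $\alpha\in[w]$ has an active colour other than $c$, we obtain a gadget~\ref{G3}. Otherwise let $b=\min_{\alpha\in[w]}r_c^\alpha$, and note that $(b+1)/2>m$. We obtain a gadget~\ref{G4} if some edge $z_i^\alpha z_i^\beta$ with $\alpha,\beta\in[w]$ has a colour other than $c$, and a gadget~\ref{G5} if not.

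In each case the gadget has value greater than $\rho$, and each of its cells is mapped into one of the sets $Y_{i,\alpha}$. Join the cells of the $k$ gadgets according to $\chi$. By~\eqref{eq:hom} the colouring realises the resulting pattern.\qed

\section{Proof of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
For a graph $F$ let $f(F)=\rho v(F)-e(F)$. Then $f(K_w)=\ell/2$, and $2wf(F)$ is always an integer. We enlarge a non-empty graph $F$ by steps of two kinds.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Add a copy $K\not\subseteq F$ of $K_w$ that meets $V(F)$.
\item\label{B} Add a copy $K\not\subseteq F$ of $K_\ell$ that meets $V(F)$ and, through each vertex of $K$ outside $V(F)$, a copy of $K_w$ disjoint from $V(F)$.
\end{enumerate}
The vertices of $K$ in $V(F)$ are the \emph{old} vertices of the step. Let $j\ge1$ be their number.

\begin{claim}
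No step increases $f$, and a step with $j\ge2$ decreases $f$.
\end{claim}

Indeed, if all vertices of $K$ are old, then we add an edge and no vertex. Otherwise, step~\ref{A} adds $w-j$ vertices and at least $(w-j)(w+j-1)/2$ edges, and the claim follows from $\rho\le w/2$. For step~\ref{B}, let $F_1,\dots,F_g$ be the components of the union of the new copies of $K_w$. Each is built from $K_w$ by steps~\ref{A}, so $f(F_i)\le\ell/2$. The graphs $F,F_1,\dots,F_g$ split $V(K)$ into $g+1$ non-empty parts, where $1\le g\le\ell-j$. The number of edges of $K$ between different parts is at least
\[
\binom\ell2-\binom{\ell-g}2=\frac{g(2\ell-g-1)}2\ge\frac{g(\ell+j-1)}2\,.
\]
So $f$ decreases by at least $g(j-1)/2$, which proves the claim.

Suppose that $U$ has a subgraph $J$ of average degree at least $w$. We may take $J$ connected, and we have $f(J)\le0$. Let $U'$ be the component of $U$ containing $J$. Every non-empty proper subgraph $F$ of $U'$ admits a step within $U'$. To see this, recall that $U$ contains all copies of $K_w$ in $\Gamma$, and suppose that~\ref{A} is impossible. Some edge of $U'$ outside $F$ meets $V(F)$, and it lies in a copy $K$ of $K_\ell$ in $\Gamma[W]$. Each vertex of $K$ outside $V(F)$ lies in a copy of $K_w$, which is disjoint from $V(F)$ since~\ref{A} is impossible. So~\ref{B} is possible.

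Growing $U'$ from $J$ shows that $f(U')\le0$. Now grow $U'$ from one of its copies of $K_w$, and stop at the first graph $F$ with $f(F)\le0$, say after $i\ge1$ steps. Each step with $j\ge2$ decreases $f$ by at least $1/(2w)$, so there were at most $w^2$ such steps.

We count the possibilities for $F$ up to isomorphism. Regard the initial clique as step $0$. Each step adds a piece with at most $w^2$ vertices, which we label. Let the parent of a step be the step that introduced its first old vertex. This defines a rooted tree with $i$ edges, and up to isomorphism there are at most $4^i$ such trees. At each node we record the labelled piece, its old vertices, and the label of its first old vertex in the parent. These are boundedly many choices per node. For the steps with $j\ge2$ we also record the nodes and labels of the other old vertices, with at most $(w^2(i+1))^{w^3}$ choices in total. These data determine $F$. So there are at most $C^i$ possibilities, where $C$ depends only on $w$.

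With $\gamma=pn^{1/\rho}=o(1)$, the expected number of copies of each such $F$ in $\Gamma$ is at most $n^{f(F)/\rho}\gamma^{e(F)}\le\gamma^i$. Therefore $J$ exists with probability at most $\sum_{i\ge1}(C\gamma)^i=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:popular}]
We may assume that $r_1\ge\dots\ge r_q$. Put $a=r_1+1$ and $b=r_2+1$. It suffices to find a $K_a$ of colour $1$, or a $K_b$ of another colour, in a $\xi$ proportion of the given sets. Robustness is preserved by adding edges, so let $p=Cn^{-1/\mu(a,b)}$ with $C\ge1$ large.

Let $\Phi$ be as in Lemma~\ref{lem:cliques}. The exponent of $n$ in $\lambda_j$ is concave in $j$ and equals $2-\theta_b$ at $j=a$. At $j=2$ it has the same value if $a=b$, and a larger value if $a>b$. Hence $\Phi=n^2p$ if $a=b$. If $a>b$, then $\Phi=\lambda_a=o(\lambda_j)$ for $2\le j<a$. In both cases $\Phi\ge Cn^{2-\theta_b}$.

\medskip\noindent\textbf{The case $b=2$.}
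Put $\eta=(\eps/a)^a$. As $\Phi\ge Cn$, Lemma~\ref{lem:cliques} and a union bound show that a.a.s.\ every set of at least $\eps n$ vertices contains at least $\eta\lambda_a/2$ copies of $K_a$, while there are at most $\lambda_a$ copies in total. By double counting, some copy lies in at least $\eta M/2$ of the sets $S_1,\dots,S_M$. It has colour $1$ or contains an edge of another colour, so $\xi=\eta/2$ works.

\medskip\noindent\textbf{Reducing to few families.}
Now let $b\ge3$. Let $R=R(a,b,\dots,b)$ be the $q$-colour Ramsey number and put $\xi=(\eps/R)^a/(4q)$. Let $\cA$ be a family of $a$-subsets and $\cB$ a family of $b$-subsets of $[n]$. Call $(\cA,\cB)$ \emph{unavoidable} if, for all graphs $D_2,\dots,D_q$ on $[n]$, at least $\xi n^a$ members of $\cA$ are independent in $D_2\cup\dots\cup D_q$, or for some $c$ at least $\xi n^b$ members of $\cB$ span cliques in $D_c$.

Take any sets $S_1,\dots,S_M$ of size at least $\eps n$, and let $\phi(K)$ be the proportion of them containing a set $K$. We claim that the $a$-sets and the $b$-sets with $\phi\ge3\xi$ form an unavoidable pair. Given $D_2,\dots,D_q$, let $\cK_1$ consist of the $a$-sets independent in their union, and let $\cK_c$ consist of the $b$-sets spanning cliques in $D_c$. Every $R$-set contains a member of some $\cK_c$. A random $R$-subset of $S_i$ contains a given $K\subseteq S_i$ with probability at most $(R/(\eps n))^{|K|}$. Taking a union bound and averaging over $i$, we get
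\[
\sum_{c=1}^q\sum_{K\in\cK_c}\phi(K)n^{-|K|}\ge(\eps/R)^a=4q\xi\,.
\]
Some inner sum is at least $4\xi$, and the sets with $\phi<3\xi$ contribute at most $3\xi$ to it. This proves the claim.

Next sample $L=\lceil n^{1/4}\rceil$ of the sets $S_i$ independently and uniformly. By Hoeffding's inequality there is an outcome in which every $K$ of size $a$ or $b$ lies in between $(\phi(K)-\xi)L$ and $(\phi(K)+\xi)L$ sampled sets. Let $\cA$ and $\cB$ consist of the $a$-sets and the $b$-sets that lie in at least $2\xi L$ sampled sets. Then $(\cA,\cB)$ is unavoidable, and all its members satisfy $\phi\ge\xi$.

Over all choices of $S_1,\dots,S_M$, at most $2^{nL}=e^{o(\Phi)}$ pairs arise in this way, since $\Phi\ge n^{3/2}$. Call a colouring of $\Gamma=G(n,p)$ \emph{bad} for $(\cA,\cB)$ if no member of $\cA$ spans a $1$-clique and no member of $\cB$ spans a $c$-clique with $c\ge2$. It remains to show that a.a.s.\ none of these pairs has a bad colouring.

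\medskip\noindent\textbf{Excluding bad colourings.}
Call a copy of $K_a$ \emph{isolated} if it shares no edge with another copy. If $a>b$, let $E_0$ be the event that fewer than $\xi\lambda_a/2$ copies are not isolated; it holds a.a.s.\ by Lemma~\ref{lem:cliques}\ref{pairs}. If $a=b$, let $E_0$ be the sure event. Put $\beta=\xi^2/(8a)$ and fix an unavoidable pair $(\cA,\cB)$. We show that the probability that $E_0$ holds and a bad colouring exists is at most $e^{-\beta\Phi/2}$. A union bound then completes the proof.

Apply Lemma~\ref{lem:containers} to $\cB$. Given a bad colouring, define a graph $I$ as follows. If $a=b$, it consists of all edges of colours $2,\dots,q$. If $a>b$, it consists of one such edge from each isolated copy of $K_a$ that has one. For $c\ge2$ let $I_c$ be the part of $I$ of colour $c$, and take $T_c\in\cT$ with $T_c\subseteq I_c\subseteq D(T_c)$. The graphs $T_c$ are edge-disjoint. Their union $T$ has $i\le i_0$ edges, where $i_0=qC_0n^{2-\theta_b}$. If $E_0$ holds, then so do the following two events.
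\begin{itemize}
\item[$E_1$:] If $a=b$, then $T\subseteq\Gamma$. If $a>b$, then $\Gamma$ has $i$ edge-disjoint copies of $K_a$, one through each edge of $T$.
\item[$E_2$:] Of the members of $\cA$ that are independent in $\bigcup_cD(T_c)$, fewer than $\xi\lambda_a/2$ span cliques in~$\Gamma$.
\end{itemize}
For $E_2$, note that such a clique is not a $1$-clique and has no edge in $I$. This is impossible if $a=b$, and means that it is not isolated if $a>b$.

For fixed $T_2,\dots,T_q$, the event $E_1$ is increasing and has probability at most $(\Phi/n^2)^i$. The event $E_2$ is decreasing. By unavoidability it concerns at least $\xi n^a$ sets, so it has probability at most $e^{-\beta\Phi}$ by Lemma~\ref{lem:cliques}\ref{janson}. There are at most $(qn^2)^i/i!$ choices of edge-disjoint $T_2,\dots,T_q$ with $i$ edges in total. By Harris' inequality, the probability in question is at most
\[
e^{-\beta\Phi}\sum_{i\le i_0}\frac{(q\Phi)^i}{i!}\le e^{-\beta\Phi}\Big(\frac{eq\Phi}{i_0}\Big)^{i_0}\le e^{-\beta\Phi/2}\,,
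\]
where we used that $\Phi/i_0\ge C/(qC_0)$ and that $C$ is large.
\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:triangles}}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We forbid a red $K_s$ and a blue $K_t$, and we list the red entry of a cell first. Put $h=\lceil t/2\rceil$, so that $s\le h-1$, and put $\rho=\frac{t-1}2+\frac{\mu(h,u+1)}t$.

\medskip\noindent\textbf{Constructions.}
All gadgets have $w=t$ and a blue main cell. Cells from different gadgets are joined in red unless stated otherwise.

If $u=1$, take $k$ gadgets~\ref{G4} with $b=h-1$. Join the first special cell of each gadget in blue to the second special cell of every other gadget. A blue clique meeting several cells meets exactly two, both special, and so has at most $2(h-1)<t$ vertices. A red clique has two vertices in at most one gadget, and so has at most $k+1<s$ vertices. The value is $\rho$.

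If $u\ge2$, take $F$, $A$ and $B$ as in \ref{F1}--\ref{F3}. For $i\in A$ use~\ref{G3} with a special $(u,h-1)$-cell, and for $i\in B$ use~\ref{G4} with $b=h$. Join special cells in blue along the edges of $F[A]$. For $i\in B$, split its neighbourhood into two independent sets, and join the two special cells of $i$ in blue to the special cells of one set each. No three cells are pairwise joined in blue. So by~\ref{F2} a blue clique meeting several cells has at most $2h-2$ vertices if $t$ is odd, and at most $2h-1$ if $t$ is even. The gadgets in which a red clique has at least two vertices form an independent set $I$ of $F$. So the clique has at most $k+(u-1)|I\cap A|+|I\cap B|<s$ vertices. Since $\mu(h,u+1)\le\frac{h+1}2$, the value is again $\rho$.

\medskip\noindent\textbf{Optimality.}
Suppose that an $(s,t)$-free $k$-pattern has value greater than $\rho$. Since $\rho>\frac{t-1}2=\mu(t-2,t-2)$, each gadget~\ref{G1} contains a blue $K_{t-2}$. Every other gadget has $w=t$ and a blue main cell, and it is of type~\ref{G3} or~\ref{G4}. In~\ref{G4} we have $b\ge h$. In~\ref{G3} the special $(x,y)$-cell satisfies
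\[
\nu(x,y)>\mu(h,u+1)\ge\tfrac h2=\mu(h-1,h-1)\,.
\]
As $x+1\le s\le h-1$, either $y\ge h$, or $y=h-1$ and $x\ge u+1$. Let $A$ index the gadgets of this last kind, and let $B$ index the others.

Every cell contains a blue $K_{h-1}$, so no three cells are pairwise joined in blue. Each gadget has a cell containing a blue $K_{t-2}$, and this cell must be joined in red to all other gadgets. For $i\in A$ let $P_i$ be a red $K_{u+1}$ in the special cell. For $i\in B$ let $P_i$ be a red edge of the gadget; its ends lie in cells containing a blue $K_h$. Let $ij\in E(F)$ if there is a blue edge between $P_i$ and $P_j$. Then~\ref{F1} and~\ref{F2} hold, because $2h\ge t$, and $2h-1=t$ for odd $t$. If $I$ is independent in $F$, then $\bigcup_{i\in I}P_i$ is a red clique, and it extends by one vertex from each remaining gadget. Hence $k+u|I\cap A|+|I\cap B|<s$. So $u+1$ is feasible, a contradiction.
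\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Write $\rho_k=\rho_k(3,3,3)$, which is non-increasing in $k$, and recall that $R(3,3)=6$ and $R(3,3,3)=17$~\cite{GG}. By Theorem~\ref{thm:main} it suffices to show
\[
\rho_2=2\,,\quad\rho_3\le\tfrac43\le\rho_4\,,\quad\rho_5\le1\le\rho_8\,,\quad\rho_9\le\tfrac12\,.
\]
The gadgets of value above $1$ without a monochromatic triangle are the following: \ref{G1}, of value $2$; \ref{G3} with $w=3$, of value $\frac32$; and \ref{G4} with $w=3$, of value $\frac32$ for $b=2$ and $\frac43$ for $b=1$.

\medskip\noindent\textbf{Constructions.}
Two $(2,2,1)$-cells joined in colour $3$ give $\rho_2=2$. For $\rho_8\ge1$, take a colouring of $K_{16}$ without monochromatic triangles and a perfect matching in it. Turn each matching edge into a gadget~\ref{G5} with $w=2$, whose main cell is joined to the other gadgets in the same way as one of its special cells.

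For $\rho_4\ge\frac43$, take gadgets~\ref{G4} with $c=1$, $w=3$ and $b=1$, indexed by $i\in\mathbb Z_4$. Call the main cells $O_i$, and name the special cells of gadget $i$ by the arcs $(i,i+1)$ and $(i,i-1)$. We use the following colours.
\begin{itemize}
\item Join $O_i$ and $O_j$ in colour $2$ if $j=i\pm1$, and in colour $3$ otherwise.
\item Join an arc to $O_j$ in colour $2$ if $j$ is its head, and in colour $3$ if $j$ is not on the arc.
\item Join two arcs in colour $1$ if they have the same head or are reverses of each other, in colour $3$ if they are disjoint, and in colour $2$ otherwise. For arcs with the same tail this refers only to the edge between the roots.
\end{itemize}
Between cells, colour $1$ forms an $8$-cycle on the arcs. In each of the colours $2$ and $3$, the main cells span a bipartite graph and so do the arcs. In colour $2$ an arc is adjacent to only one main cell, and adjacent arcs have different heads. In colour $3$ an arc is adjacent to two main cells, which are joined in colour $2$, and adjacent arcs have no main cell as a common neighbour. So there is no monochromatic triangle.

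\medskip\noindent\textbf{Optimality.}
Every gadget of value above $\frac12$ has an edge, so nine such gadgets give a $K_{18}$. Hence $\rho_9\le\frac12$.

Say that a cell \emph{carries} a colour if it contains an edge of that colour. In a pattern without monochromatic triangles, a cell carrying $c$ has no edge of colour $c$ to another gadget. So two cells from different gadgets that carry different colours are joined in the third colour. It follows that, for cells $A,B,C$ from three different gadgets,
\begin{equation}\label{eq:forced}
\text{if $A$ and $B$ carry $c$ and $C$ carries $c'\ne c$, then $A$ and $B$ are joined in colour $c'$.}
\end{equation}

Suppose that $\rho_5>1$. Each gadget $i$ of an optimal pattern has a cell $O_i$ carrying a colour $c_i$, and also an edge of another colour. If the $c_i$ take three values, then two of them agree, and~\eqref{eq:forced} prescribes two different colours for the corresponding cells. If they take two values, then three agree, and~\eqref{eq:forced} gives a monochromatic triangle. So all $c_i$ equal $1$, say. An edge of another colour in the first gadget and one vertex from each of $O_2,\dots,O_5$ now form a $K_6$ without colour $1$, a contradiction.

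Finally suppose that $\rho_3>\frac43$. Then every cell of an optimal pattern carries a colour. Assume first that no gadget is of type~\ref{G4}. For each gadget choose a set of two colours carried by its cells. If the three sets are equal, then~\eqref{eq:forced} gives a monochromatic triangle. Otherwise some colour lies in exactly two of them, and~\eqref{eq:forced} prescribes two different colours for the same pair of cells.

So we may assume that the first gadget is of type~\ref{G4}, its cells carry colour $1$, and its two special roots are joined in colour $2$. No cell of the other gadgets carries colour $3$, as it would be joined to both roots in colour $2$. For the same reason and by~\eqref{eq:forced}, it is impossible that one of these gadgets has a cell carrying $1$ and the other has a cell carrying $2$. So their cells all carry one and the same colour, and both gadgets are of type~\ref{G4}. If this colour is $1$, the six special roots form a $K_6$ without colour $1$. If it is $2$, the second gadget is joined to the first in colour $3$ and, by~\eqref{eq:forced}, to the third in colour $1$. The edge between its roots has colour $1$ or $3$, so it lies in a monochromatic triangle. Both cases are contradictions.
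\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} reduces the perturbed Ramsey problem for cliques to a finite computation. In general this computation involves unknown Ramsey numbers, and even the parameter $u$ in Theorem~\ref{thm:two} depends on independence numbers of triangle-free graphs. It may still be possible to shorten the list of gadgets. Our explicit constructions use~\ref{G5} only with $w=2$.

\begin{question}
Are there $k$ and $\bt$ such that every $\bt$-free $k$-pattern of value $\rho_k(\bt)$ contains a gadget~\ref{G5} with $w\ge3$?
\end{question}

We relied on two features of cliques: homomorphisms are injective on them, and their induced subgraphs form a chain. For general graphs several incomparable sparse subgraphs could be relevant at the same probability, and we do not know whether two scales are then enough.

\begin{question}
Is the perturbed Ramsey threshold of any tuple of graphs, at any density, either zero or a rational power of $n$?
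\end{question}

\appendix

\section{Supplementary proofs}\label{app}

We use the following form of~\cite[Theorem~2.2]{BMS}.

\begin{theorem}[Balogh, Morris and Samotij]\label{thm:BMS}
For every integer $\ell\ge1$ and all $\kappa,\eta>0$ there is $C_0$ such that the following holds. Let $\cH$ be an $\ell$-uniform hypergraph with at least one edge and let $\tau\in(0,1)$. Suppose that for $1\le i\le\ell$ any $i$ vertices lie together in at most $\kappa\tau^{i-1}e(\cH)/v(\cH)$ edges. Then there are a collection $\cT$ of vertex sets of size at most $C_0\tau v(\cH)$, and vertex sets $g(T)$ for $T\in\cT$, such that each $g(T)$ spans fewer than $\eta e(\cH)$ edges and each independent set $I$ satisfies $T\subseteq I\subseteq T\cup g(T)$ for some $T\in\cT$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
If $|\cB|<\xi n^b$, take $\cT=\{\emptyset\}$ and $D(\emptyset)=K_n$. Otherwise let $\cH$ be the $\binom b2$-uniform hypergraph on $E(K_n)$ whose edges are the edge sets of the cliques on members of $\cB$. Then $e(\cH)/v(\cH)\ge\xi n^{b-2}$. Put $\tau=n^{-\theta_b}$. A set of $i\ge1$ pairs covering $j\le b$ points lies in at most $n^{b-j}$ edges of $\cH$. Since
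\[
i-1\le\binom j2-1\le\frac{(j-2)(b+1)}2\,,
\]
we have $n^{b-j}\le\tau^{i-1}n^{b-2}$. So Theorem~\ref{thm:BMS} applies with $\kappa=1/\xi$ and $\eta=\xi/2$. Put $D(T)=T\cup g(T)$. At most $\frac\xi2n^b+|T|n^{b-2}<\xi n^b$ members of $\cB$ span cliques in $D(T)$.
\end{proof}

\end{document}
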